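# Torsion packets on semistable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all torsion points on a semistable curve over $\mathbb Q$ of gonality at least 7 are rational. This follows from an extension of Coleman's conjecture on ramified torsion points to semistable reduction, to the primes 2 and 3, and to ramified base fields. All bounds are independent of the genus.

## 1. Introduction

Let $X$ be a smooth projective geometrically connected curve of genus $g\ge2$ over a field $F$ of characteristic zero, with Jacobian $J$. Call $x\in X(\bar F)$ a *division point* if $\sigma x-x$ is torsion in $J$ for every $\sigma\in\operatorname{Gal}(\bar F/F)$. Equivalently, the torsion packet of $x$ is Galois stable. A point that is torsion under an Albanese embedding defined over $F$ is a division point. Call $x$ *exceptional* if $X$ is hyperelliptic and $x$ is a Weierstrass point. The gonality $\operatorname{gon}X$ is always taken over $\bar F$.

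**Theorem A.** *Let $X/\mathbb Q$ have semistable reduction at every prime, and suppose $\operatorname{gon}X\ge7$. Then every division point of $X$ is rational. In particular, all torsion points of $X$ are rational, and $X(F)=X(\mathbb Q)$ for every number field $F$ with $\operatorname{rank}J(F)=\operatorname{rank}J(\mathbb Q)$.*

The proof is local. From now on $K$ is a complete discretely valued field of characteristic zero, with algebraically closed residue field $k$ of characteristic $p$ and absolute ramification index $e$. The curve $X/K$ has semistable reduction. A point is *ramified* if it is not $K$-rational.

**Theorem B.** *Suppose $e=1$, and let $x$ be a ramified division point.*

1. *If $p\ge7$, then $x$ is exceptional.*
2. *If $p=5$ and $x$ is not exceptional, then $g\le3$, $K(x)=K(\zeta_5)$, and $J$ has bad reduction.*
3. *If $p=3$, then $\operatorname{gon}X\le6$. If $p=2$, then $\operatorname{gon}X\le4$.*

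*Non-exceptional ramified division points exist with $p=5$, $g=3$, and with $p=3$, $\operatorname{gon}X=6$.*

Theorem A follows. By Theorem B the field $\mathbb Q(x)$ is unramified at every prime, so it is $\mathbb Q$. If the ranks agree and $x\in X(F)$, then a multiple of $(2g-2)x-K_X$ lies in $J(\mathbb Q)$, so $x$ is a division point.

**Theorem C.** *For each $e$ there is a constant $C(e)$ with the following property. If $X$ has a non-exceptional ramified division point, then $p\le C(e)$ and $\operatorname{gon}X\le C(e)$.*

So over a number field $F$, the division points of a semistable curve are unramified at all finite places once the gonality exceeds a bound depending only on $[F:\mathbb Q]$. We do not optimize $C(e)$. Our sharpness examples are local, and we do not claim that 7 is optimal in Theorem A.

### Previous results

Coleman [Co, Conjecture B] conjectured that there are no ramified division points when $e=1$, $p\ge5$ and $X$ has good reduction. He proved this for $p>2g$ and for ordinary or superspecial reduction. Minamide [Mi] recently proved the conjecture, assuming $e=1$, $p\ge5$ and good reduction of $J$.

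For semistable reduction, the following was known about torsion points with respect to a rational base point.

- Tamagawa [Ta] treated ordinary $J$ with $e=1$. For example, a non-exceptional ramified torsion point forces $g\le4$ if $p\ge5$, and $g\le3$ if $p\ge7$ [BR, Theorem 4.3].
- Hoshi [Ho] showed, for $e=1$ and $p$ odd, that the $p$-primary part of a torsion point becomes rational after multiplication by $p$.
- Rössler [Rö] showed, for any $e$ and odd $p$, that torsion points are defined over a quadratic extension of $K(J[p])$.

Theorem B contains Minamide's theorem, with a different proof, and needs neither good reduction nor ordinarity. Theorem C allows an arbitrary base field.

Our starting point is the idea of Iovita, Morrow and Zaharescu [IMZ] of measuring the ramification of torsion points by Fontaine's Kähler differentials. Section 3 bounds the gonality for fixed $p$ and $e$. Section 4 bounds $p$ in terms of $e$. Section 5 treats $e=1$, $p\ge5$, and Section 6 gives the examples.

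## 2. Preliminaries

Normalize the valuation by $v(p)=1$. The valuation of a vector is the least valuation of its coordinates. Let $\pi$ be a uniformizer of $K$, and put
$$W=W(k),\qquad \mathcal O=\mathcal O_{\bar K},\qquad \Omega=\Omega^1_{\mathcal O/\mathcal O_K},\qquad \kappa=\tfrac1{p-1}+v(\mathcal D_{\mathcal O_K/W}),$$
where $\mathcal D$ denotes the different. Write $\operatorname{ann}(\cdot)$ for the valuation of an annihilator.

### 2.1. Quoted results

Let $\mathcal G$ be a $p$-divisible formal group over $\mathcal O_K$. For a finite Galois-stable subgroup $H\subset\mathcal G(\mathcal O)$, let $\omega_H$ be the module of invariant differentials of its schematic closure. It is a quotient of $\omega_{\mathcal G}$, and it vanishes only if $H=0$.

**(F1)** The coefficients of degree $d$ of $\log_{\mathcal G}$ lie in $d^{-1}\mathcal O_K$. On the region $v>1/(p-1)$, $\log$ and $\exp$ are inverse isometries. Hence nonzero torsion points have valuation at most $1/(p-1)$.

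**(F2)** (Fontaine [Fo1, Théorème 3 and its corollary].) The map $H\otimes\mathcal O\to\operatorname{Hom}(\omega_H,\Omega)$, $y\mapsto y^*$, has cokernel killed by elements of valuation $\kappa$. Since $\Omega$ is divisible, for each $\omega\in\omega_H$ there is therefore $y\in H$ with
$$\operatorname{ann}(y^*\omega)\ge\operatorname{ann}(\omega)-\kappa .$$

**(F3)** (Fontaine [Fo2, Théorème A and its corollary].) The field generated by the points of a finite flat commutative group scheme killed by $p$ has different over $K$ of valuation less than $p/(p-1)$.

**(F4)** (Raynaud [Ra, §3.3].) If $e<p-1$, finite flat commutative $p$-group schemes are determined by their generic fibres. Every homomorphism between them is a faithfully flat map followed by a closed immersion.

**(F5)** (Breuil–Kisin [Ki1, Theorem 2.3.5], [Ki2, Proposition 1.1.13].) Let $p$ be odd, and identify the absolute Galois groups of $K_\infty=K(\pi^{1/p^\infty})$ and $k((z))$. Let $V$ be the group of points of a finite flat commutative group scheme killed by $p$. Then over $K_\infty$,
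$$V\cong\operatorname{Hom}_\varphi(\mathfrak M,k((z))^{\rm sep}).$$
Here $\mathfrak M$ is a free $k[[z]]$-module of rank $\dim V$ with a Frobenius-semilinear endomorphism $\varphi$, and the span $\langle\varphi\mathfrak M\rangle$ contains $z^e\mathfrak M$.

**(F6)** (Uniform Manin–Mumford, Kühne [Kü]; see also [Yu].) In characteristic zero, the size of a torsion packet on a curve of genus $g\ge2$ is bounded in terms of $g$.

*Remark.* Suppose $e=1$ and $p$ is odd, so that $\kappa<1$. If a torsion point of $\mathcal G$ has all its coordinates in $\ker(d:\mathcal O\to\Omega)$, then (F2) gives $\omega_H=0$ for the Galois module $H$ that it generates. So one can always take $n_0=1$ in [IMZ, Theorem A].

### 2.2. The group of differences

Throughout Sections 2–5, $x$ is a ramified division point. Let $\Sigma$ be its Galois orbit and $N=|\Sigma|$. Let $L$ be the Galois closure of $K(x)$, and put $G=\operatorname{Gal}(L/K)$, $n=|G|$ and $\mathfrak d=v(\mathcal D_{L/K})$. As in [Mi], let $M\subset J(L)$ be the finite group generated by the differences of points of $\Sigma$.

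The map $(y,z)\mapsto y-z$ is at most two-to-one off the diagonal of $X^2$. Hence
$$N(N-1)\le2(|M|-1).\tag{2.1}$$

Let $\mathcal X$ be the stable model. By Hensel's lemma $X(K)\ne\emptyset$, so we can fix an Albanese embedding $\iota$ over $K$. We use the uniformization $J^{\rm an}=\mathcal E_K^{\rm an}/\Lambda$ of [BL]. Here $\mathcal E$ is an extension of an abelian scheme by a split torus with cocharacter group $\Gamma$, and $\Lambda\subset\mathcal E(K)$ is a lattice. The Galois-invariant valuation map $\operatorname{trop}:\mathcal E(\bar K)\to\Gamma\otimes\mathbb Q$ has kernel $\mathcal E(\mathcal O)$ and is injective on $\Lambda$. From now on $\mathcal G$ is the formal group of $\mathcal E$.

Lift $\iota(x)$ to $P\in\mathcal E(\bar K)$. The differences $\sigma P-P$ lie in $\mathcal E(\mathcal O)$, which injects into $J(\bar K)$. So $K(P)=K(x)$, and we may regard $M$ as a subgroup of $\mathcal E(\mathcal O)$. If $F\supset K(x)$ is a finite extension with uniformizer $\varpi$, we can write
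$$P=c+\beta(\varpi)+Q,\qquad c\in\mathcal E(\mathcal O_K),\quad \beta\in\Gamma,\quad Q\in\mathcal G(\mathcal O_F).\tag{2.2}$$

Taking $F=K(x)$ shows that $M$ reduces into $\beta(\mu_N(k))$. Therefore $M=M_p\oplus M_{p'}$, where the $p$-primary part $M_p$ lies in $\mathcal G(\mathcal O)$, and $M_{p'}$ has trivial Galois action and order at most $N$. Put $m=\operatorname{ann}(\omega_{M_p})$. Since $M_p$ is defined over $L$, (F2) gives
$$m\le\mathfrak d+\kappa.\tag{2.3}$$

The first assertion of the next lemma is the argument of Ribet, Boxall and Rössler (see [BR, Rö]). The last goes back to Hoshi.

**Lemma 2.1.** *Suppose $p$ is odd and $x$ is not exceptional. Then $G$ acts faithfully on $M[p]$. In particular $M_p\neq0$ and $\mathfrak d<p/(p-1)$. If $e<p-1$, then $p^3M_p=0$. If $e=1$, then $m=1$ and $pM_p=0$.*

*Proof.* Suppose $\sigma\in G$ has prime order and fixes $M[p]$. Choose $x'\in\Sigma$ with $y=\sigma x'-x'\ne0$. We claim that $\sigma y=y$.

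If the order of $\sigma$ is not $p$, this holds because the kernel of $\operatorname{Aut}M_p\to\operatorname{Aut}M[p]$ is a $p$-group. If the order is $p$, then $(1+\sigma+\dots+\sigma^{p-1})y=0$. So $y\in M_p$, and $y$ generates a $\mathbb Z_p[\sigma]$-module isomorphic to $\mathbb Z_p[\zeta_p]/(\zeta_p-1)^i$ for some $i$. Its $p$-torsion has length $\min(i,p-1)$ and is killed by $\zeta_p-1$. Thus $i=1$, which proves the claim.

It follows that $\sigma^2x'+x'\sim2\sigma x'$, so $x$ is exceptional, a contradiction. The bound on $\mathfrak d$ now follows from (F3).

If $e<p-1$, then (2.3) gives $m<3$. If $e=1$, it gives $m<2$. The functor $\omega$ is exact on finite flat group schemes over $\mathcal O_K$, so (F4) gives $\omega_{p^jM_p}\cong p^j\omega_{M_p}$. Hence $p^jM_p=0$ for $j\ge m$. ∎

## 3. Bounding the gonality at a fixed prime

**Proposition 3.1.** *The gonality of $X$ is bounded in terms of $p$ and $e$. For $e=1$ it is at most $4$ if $p=2$, and at most $6$ if $p=3$.*

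### 3.1. The tame case

Suppose $p\nmid n$, and write $L=K(\varpi)$ with $\varpi^n=\pi$. Let $p^j$ be the exponent of $M_p$. For $\sigma\neq1$ the nonzero divisor $p^j(\sigma-1)^2x$ is principal, so $\operatorname{gon}X\le2p^j$. It suffices to prove, when $j\geq1$, that
$$p^{j-2}(p-1)<e.\tag{3.1}$$
For $e=1$ this forces $j\le1$.

Choose $y\in M_p$ and a character $\psi:M_p\to\mu_{p^j}$ such that $\zeta=\psi(y)$ has order $p^j$. By Cartier duality, $\psi$ extends over $\mathcal O$ to the closure of $M_p$. Hence
$$\psi(\sigma y)=\sum_{i=0}^{n-1}c_i\,\sigma(\varpi)^i\qquad(\sigma\in G)$$
for some $c_i\in\mathcal O$ independent of $\sigma$.

Let $\phi(\sigma)\in\mathbb F_p$ be the reduction of $(\psi(\sigma y)-1)/(\zeta-1)$. Then $\phi(1)=1$. Also $\sum_\sigma\phi(\sigma)=0$, because $\sum_\sigma\sigma$ kills $M$. So $\phi$ is a nonconstant function on $G\cong\mu_n$.

Let $I$ be the nonempty set of indices $0<i<n$ at which the Fourier coefficient of $\phi$ is nonzero. That coefficient is the reduction of $c_i\varpi^i/(\zeta-1)$, so $i/(ne)\le v(\zeta-1)$ for $i\in I$. Since $\phi^p=\phi$, the set $I$ is stable under multiplication by $p$ modulo $n$. Its largest element therefore exceeds $n/p$. Thus $1/(pe)<v(\zeta-1)$, which is (3.1).

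### 3.2. The wild case

Suppose $p\mid n$. As in Fontaine's proof of (F3), we work on a disc of approximate roots of an Eisenstein polynomial.

Let $\varpi$ be a uniformizer of $L$, with minimal polynomial $E(t)=t^n-\pi\epsilon(t)$. Choose $\sigma\ne1$ maximizing $\rho=v(\sigma\varpi-\varpi)$. Wildness gives $\rho>v(\varpi)$. Replacing $x$ by a conjugate, assume $\sigma x\ne x$. We shall bound the order of $\sigma x-x$, and this bounds the gonality.

Write $P$ as in (2.2) with $F=L$. Lift $Q$ to $Q(t)\in\mathcal G(\mathcal O_K[[t]])$, and put
$$P(t)=c+\beta(t)+Q(t),\qquad \eta(t)=\frac{t^n}{\pi\epsilon(t)}=1+\frac{E(t)}{\pi\epsilon(t)}.$$

Let $f:\mathcal E\to\mathcal E'$ be the quotient by the closure of $M$. The target is again an extension of an abelian scheme by a split torus. The inverse of $df$ on Lie algebras lowers valuations by at most $m$. The point $f(P)$ is $K$-rational, so applying $\operatorname{trop}$ shows that $f\beta=n\beta'$ for a cocharacter $\beta'$. Consequently
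$$f(P(t)-P)=\beta'(\eta(t))+S(t),\tag{3.2}$$
where $S(t)=A(t)-A(\varpi)$ and $A(t)=\beta'(\epsilon(t))+f(Q(t))$.

The point $A(\varpi)=f(P-c)-\beta'(\pi)$ is integral and $K$-rational. So $S$ is defined over $\mathcal O_K[[t]]$. It vanishes at $\varpi$, so it lies in the formal group of $\mathcal E'$ and its coordinates are divisible by $E$.

View $\beta/n=df^{-1}\beta'$ as a tangent vector. The integer $s=\max(0,-v(\beta/n))$ satisfies $s\le m$.

**Lemma 3.2.** *If $e=1$ and $s=m\ge1$, then $\mathfrak d+1/n\ge s+1$.*

*Proof.* Apply $t\,d/dt$ to (3.2) at $t=\varpi$, and then apply $df^{-1}$. For some integral vector $h$, we find that
$$\frac{\varpi E'(\varpi)}{\pi}\left(\frac{\beta}{n\,\epsilon(\varpi)}+\pi\, df^{-1}h\right)$$
is integral. The vector in parentheses has valuation exactly $-s$. ∎

Let $D$ be the closed disc $v(t-\varpi)\ge\rho$. It contains $\sigma\varpi$, and $t\mapsto P(t)-P$ maps it into $\mathcal G$. On $D$ we have
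$$v(E)\ge a:=\mathfrak d+\rho>1/e.$$
By (F1), $v(\log S)\ge a-c_1$ on $D$, where $c_1=\max_{d\ge1}\bigl(v(d)-(d-1)/e\bigr)$. Choose an integer $j\geq0$ with
$$j+a-c_1-m>\frac1{p-1},\qquad j+a-\frac1e-s>\frac1{p-1}.\tag{3.3}$$
Then
$$\Psi(t)=\eta(t)^{p^j\beta/n}+\exp\bigl(p^j\,df^{-1}\log S(t)\bigr)$$
is an analytic map $D\to\mathcal G$. The second summand converges by the first inequality. The first summand takes values in the formal torus. If $j\ge s$, its exponents are $p$-adic integers. If $j<s$, it is defined using $\exp$ and $\log$, which converge by the second inequality.

By (3.2), $\Psi(t)$ and $p^j(P(t)-P)$ have the same logarithm. Their difference has zero derivative, so it is constant on $D$. Since $\Psi$ vanishes at both $\varpi$ and $\sigma\varpi$, we obtain
$$p^j(\sigma x-x)=0.$$

By (2.3) we have $s\le m<a+\kappa$, and $\kappa$ is bounded in terms of $p$ and $e$. So (3.3) holds for some $j$ depending only on $p$ and $e$.

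Finally let $e=1$ and $p\in\{2,3\}$, so that $c_1=0$. We claim that $j=2/(p-1)$ works. The first inequality holds because $m<a+1/(p-1)$. If $s<m$, the second follows from the first. If $s=m$, the second follows from $a>s+1$, which is clear for $s=0$ and follows from Lemma 3.2 otherwise. So the order of $\sigma x-x$ is at most $4$ for $p=2$, and at most $3$ for $p=3$.

This proves Proposition 3.1 and Theorem B(3). ∎

**Corollary 3.3.** *If $e=1$, $p$ is odd and $x$ is not exceptional, then $\operatorname{trop}(P)$ is $p$-integral.*

*Proof.* We have $\operatorname{trop}(P)=\beta/n$. If this is not $p$-integral, then $p\mid n$, and $s=m=1$ by Lemma 2.1. Lemma 3.2 gives $\mathfrak d\ge2-1/p>p/(p-1)$, contradicting Lemma 2.1. ∎

## 4. Bounding the prime

To finish the proof of Theorem C, we bound $p$ in terms of $e$. Assume that $x$ is not exceptional and that $p>\max(300,8e+1)$. We first bound $N$, and then $|M|$, by powers of $p$.

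**Lemma 4.1.** *Let $q,\ell$ be positive integers and $d=q\ell$. Suppose $\binom{\lceil N/d\rceil}{\ell}>|qM|$. Then there is a finite map $X\to Y$ over $\bar K$, of degree dividing $q$ and totally ramified along $\Sigma$, with $g(Y)\le d^2$. Moreover, some nonconstant function on $Y$ has degree at most $d$ on $X$.*

*Proof.* Any subset $\Sigma'\subset\Sigma$ of size at least $N/d$ contains two distinct $\ell$-element subsets whose sums, multiplied by $q$, are linearly equivalent. So there is a nonconstant function of degree at most $d$ whose zeros and poles lie in $\Sigma'$ and all have order $q$.

Let $\bar K(Y)$ be the field generated by all functions of degree at most $d$ with divisor supported on $\Sigma$. It is Galois stable, and $X\to Y$ has degree at most $d$. Choose $\Sigma'$ to contain exactly one point of each fibre of $\Sigma\to Y$. The divisor of the resulting function is a pullback from $Y$. Hence some point of $\Sigma'$ is totally ramified, with index dividing $q$. By conjugation the same holds at every point of $\Sigma$.

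To bound the genus, adjoin the generators one at a time. For each field $F$ so obtained, put $d_F=d/[\bar K(X):F]\ge1$. We show inductively that $g(F)\le d_F^2$. The first field is rational. If the next field $F'$ has degree $b$ over $F$, Castelnuovo's inequality gives
$$g(F')\le b\,d_F^2+(b-1)b\,d_F\le d_{F'}^2.\qquad ∎$$

Below, $v_\rho$ denotes the Gauss valuation on the circle $v(u)=\rho$ of an annulus with coordinate $u$. For a meromorphic function $h$, the function $\rho\mapsto v_\rho(h)$ is piecewise linear. Its slope drops at $\rho$ by the number of zeros minus the number of poles on that circle.

**Lemma 4.2.** *If a function $f$ of degree at most $d$ has ramification index at least $p$ at each point of $\Sigma$, then*
$$N(p-1)\le4d+2eN\log_pd.$$

*Proof.* The orbit $\Sigma$ lies in one formal fibre of $\mathcal X$. This is an open disc or annulus over $K$ with coordinate $u$, and $\Sigma$ lies on a circle $v(u)=r$. Put $\delta=1/(eN)$. Since $r\in\delta\mathbb Z$, the fibre contains the annulus $|v(u)-r|<\delta$.

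Fix an irrational $\rho$ near $r$. Subtract from $f$ the constant term of its Laurent expansion at $\rho$. The dominant monomial $u^i$ then has $0<|i|\le d$, because $|i|$ is a local degree of $f$. Put $h=(u/f)\,df/du$. All its Gauss valuations are nonnegative, and $v_\rho(h)\le v(i)\le\log_pd$.

The function $h$ has at most $2d$ poles. It has at least $N(p-1)-2d$ zeros on the circle $v(u)=r$. Let $\mathsf G$ be the Green function of the interval $(r-\delta,r+\delta)$, so that $0\le\mathsf G\le\delta/2=\mathsf G(r,r)$. The slope formula gives
$$\log_pd\ \ge\ v_\rho(h)\ \ge\ \bigl(N(p-1)-2d\bigr)\mathsf G(\rho,r)-d\delta .$$
Now let $\rho\to r$. ∎

**Lemma 4.3.** *We have $(p-1)/e\le N\le p^{25}$.*

*Proof.* If $N<p$, then $K(x)$ is tame, so it equals $L$. As $M_p\ne0$, (F1) gives $1/(eN)\le1/(p-1)$. This proves the lower bound.

Suppose $N>p^7$. Put $q=p^3$, so that $|qM|\le N$ by Lemma 2.1. Lemma 4.1 applies with $\ell=2$. If $X\to Y$ had degree greater than one, Lemma 4.2 would give $N(p-1)\le8p^3+8eN$, which is false. Hence $g\le4p^6$.

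Consider the map $X^2\to J$, $(y,z)\mapsto q(y-z)$. Every point off the diagonal is isolated in its fibre. The number of isolated points in a fibre is at most the self-intersection of the pullback of the very ample class $3\Theta$, which is $18q^4g(g-1)$. The $N(N-1)$ off-diagonal points of $\Sigma^2$ lie in at most $N$ fibres. Therefore $N-1\le288p^{24}$. ∎

**Lemma 4.4.** *Let $Q\in\mathcal G(\mathcal O)$ have degree at most $p^h$ over $K$. Suppose the differences $\sigma Q-Q$ generate a finite group $H$. Then $\dim H/pH<(e+1)^h$.*

*Proof.* Let $\tilde H\cong H\oplus\mathbb Z$ be the subgroup of $\mathcal G(\mathcal O)\times\mathbb Z$ generated by the points $(\sigma Q,1)$, and put $V=\tilde H/p\tilde H$. We must show that $\dim V\le(e+1)^h$.

Choose $b\geq1$ with $p^bH=0$, and put $Q_0=p^bQ\in\mathcal G(\mathcal O_K)$. Then $\tilde H/p^b\tilde H$ embeds in
$$\{(y,i):p^by=iQ_0\}\big/\mathbb Z(Q_0,p^b).$$
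This is the group of points of a finite flat extension of $\mathbb Z/p^b$ by $\mathcal G[p^b]$. So $V$ comes from a finite flat group scheme.

Every subfield of $K_\infty$ strictly containing $K$ contains $\pi^{1/p}$. (Take norms of the elements $\pi^{1/p^i}$ and use $\zeta_p\notin K_\infty$.) The different of $K(\pi^{1/p})/K$ has valuation $1+(p-1)/(pe)>p/(p-1)$. By (F3), $K(V)\cap K_\infty=K$. Hence the class $\bar Q$ of $(Q,1)$ still generates $V$ as a Galois module over $K_\infty$.

Using (F5), view $\bar Q$ as a map $\mathfrak M\to k((z))^{\rm sep}$. Its kernel is killed by all conjugates of $\bar Q$, hence by $V$, so it is zero. We may therefore regard $\mathfrak M$ as a submodule of an extension of $k((z))$ of degree at most $p^h$, with $\varphi(y)=y^p$.

Give $z$ valuation one, and let $\mathcal S$ be the set of valuations of elements of $\mathfrak M\setminus z\mathfrak M$. This set is bounded. It meets $\dim V$ classes modulo $\mathbb Z$, because the extension is totally ramified.

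If $y\in\mathfrak M\setminus z\mathfrak M$, then $y^p\notin z\langle\varphi\mathfrak M\rangle$. So $y^p=z^ay'$ with $0\le a\le e$ and $y'\in\mathfrak M\setminus z\mathfrak M$. Iterating, we see that each element of $\mathcal S$ has the form $\sum_{i\ge1}a_ip^{-i}$ with $0\le a_i\le e$. Two such elements with the same first $h$ digits differ by less than $p^{-h}$, so they are equal. Hence $\dim V\le|\mathcal S|\le(e+1)^h$. ∎

*Proof of Theorem C.* Use (2.2) with $F=K(x)$. Choose $\pi_N$ with $\pi_N^N=\pi$, and scale $\varpi$ so that $\varpi/\pi_N$ reduces to $1$. Then
$$P=c+\beta(\pi_N)+Q_1,\qquad Q_1=Q+\beta(\varpi/\pi_N)\in\mathcal G(\mathcal O).$$
The point $Q_1$ has degree at most $N^2\le p^{50}$. Its differences generate a finite group $H$, and $M\subset H+\beta(\mu_N)$. By Lemma 4.4, $M_p$ is generated by $(e+1)^{50}$ elements. Since $p^3M_p=0$ and $|M_{p'}|\le N$,
$$|M|\le p^B,\qquad B=25+3(e+1)^{50}.$$

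We also have $N\ge(p-1)/e$. So once $p$ is large in terms of $e$, Lemma 4.1 applies with $q=1$ and $\ell=B+1$. It gives $g\le(B+1)^2$. Then (F6) bounds $N$, and hence $p$, in terms of $e$. Proposition 3.1 now bounds the gonality. ∎

## 5. The case $e=1$, $p\ge5$

In this section $\mathcal O_K=W$, $p\ge5$, and $x$ is not exceptional. By Lemma 2.1, $M_p$ is nonzero and killed by $p$.

### 5.1. The Albanese map on a formal fibre

Let $U$ be the formal fibre of $\mathcal X$ containing $x$. Its completed local ring is
$$R=W[[u]]\qquad\text{or}\qquad R=W[[u,u']]/(uu'-p^b).$$
In the first case put $u'=0$. Choose the labels so that $r:=v(u(x))\le v(u'(x))$.

As a Berkovich space $U$ is simply connected, so $\iota|_U$ lifts to $\mathcal E^{\rm an}_K$. The lift has the form
$$c+\gamma(u)+\Phi,\qquad c\in\mathcal E(K),\quad\gamma\in\Gamma,\quad\Phi\in\mathcal G(R),\tag{5.1}$$
with $\gamma=0$ if $U$ is a disc. Indeed, the projection to the abelian part has constant reduction, since an abelian variety contains no rational curves. Over that residue polydisc the torus torsor is trivial. Finally, a unit on $U$ is a monomial times an element of $1+\mathfrak m_R$. We take $P$ to be the value of (5.1) at $x$.

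Pullback by $\iota$ identifies $\omega_{\mathcal G}$ with $H^0(\mathcal X,\omega_{\mathcal X/W})$, because $\operatorname{Pic}^0_{\mathcal X}$ is the identity component of the Néron model. On $U$ we have
$$\omega=\langle\omega,\gamma\rangle\,du/u+\Phi^*\omega.$$
At a separating node, the residue theorem gives $\gamma=0$. At a nonseparating node, some $\omega$ has unit residue, so $\gamma\notin p\Gamma$.

Put $\mathcal G'=\mathcal G/\gamma(\hat{\mathbb G}_m)$, and let $\Phi'$ and $M'$ be the images of $\Phi$ and $M_p$ in $\mathcal G'$. The group $M'$ is generated by the points $(\sigma-1)\Phi'(x)$.

Let $C$ be the normalization of the component of $\mathcal X_k$ containing the branch $u'=0$. Let $z\in C$ be the point $u=0$ of this branch. Let $V$ be the space of restrictions to $C$ of global sections of $\omega_{\mathcal X_k}$. Let $V_0\subset V$ consist of those regular at $z$. Then $V_0$ is the image of $\omega_{\mathcal G'}$.

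Call two points of $C$ lying over nodes equivalent if their half-edges are connected in the dual graph with the vertex $C$ removed. Then $V$ consists of the differentials with at most simple poles at these points, and with residue sum zero on each class. Delete $z$ from its class, and glue each class transversally to a point. The result is an integral curve $C_0$, smooth at $z$, with $V_0=H^0(C_0,\omega_{C_0})$.

By Riemann–Roch, the numbers $1+\operatorname{ord}_z\omega$ for $0\neq\omega\in V_0$ are the gaps of the Weierstrass semigroup of $C_0$ at $z$. This gives:

**(G)** If $V_0\ne0$, some element of $V_0$ has order $0$ at $z$. If $\dim V_0\ge2$, some element has order $1$ or $2$ at $z$.

The following lemma uses a degree-three relation found by Tamagawa.

**Lemma 5.1.** *Suppose $M_p\cong\mu_p$. Then $K(x)=K(\zeta_p)$, $\gamma\ne0$ and $g\le3$. If $p\ge7$, then $g=2$.*

*Proof.* Lemma 2.1 gives $K(x)=L=K(\zeta_p)$. If $\gamma=0$, then $|M|=p$, contradicting (2.1).

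Let $\sigma$ act on $\mu_p$ by $-2$, and put $x_i=\sigma^ix$. The order of $\sigma$ is at least four. From $(\sigma+2)(\sigma-1)^2x\sim0$ we get
$$3x_i\sim x_{i+2}+2x_{i-1}.$$
Distinct points $x_i$ give distinct classes $3x_i$, because their differences have nonzero $p$-part. So $X$ has at least four base-point-free pencils of degree three. A curve of genus at least four has at most two. Thus $g\le3$.

If $g=3$, then $X$ is a plane quartic. It has line sections $3x_i+y_i$ and $x_{i+2}+2x_{i-1}+y_i$, where $y_i=\sigma^iy_0$. The tangent line at $x_{-1}$ cuts out both $x_2+2x_{-1}+y_0$ and $3x_{-1}+y_{-1}$. Hence $y_0=x_{-1}$ and $x_2=y_{-1}=x_{-2}$. So $\sigma^4=1$, which forces $p=5$. ∎

To prove Theorem B(1) and (2), it now suffices to show that $p=5$ and $M_p\cong\mu_5$.

### 5.2. The case $M'=0$

Here $M_p=\gamma(\mu_p)\cong\mu_p$, so we need only exclude $p\ge7$. Suppose $p\geq7$. By Lemma 5.1, $g=2$, $N=p-1$, and $U$ is the formal fibre of a nonseparating node. The map $\Phi'$ is constant on $\Sigma$.

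Consider a series $\sum_{i\ge0}a_iu^i+\sum_{i\ge1}b_iu'^i$ in which $a_1u$ strictly dominates all terms with $i\ge2$ on the circle $v(u)=r$. By its Newton polygon, it takes each value at most twice on that circle. We obtain a contradiction by finding such a series that is constant on $\Sigma$.

If $V_0\ne0$, then by (G) some coordinate of $\Phi'$ has a unit coefficient of $u$. That coordinate is such a series.

If $V_0=0$, the list of stable curves of genus two shows that our node lies on a nodal cubic, which meets the other component at a single point. Write $C=\mathbb P^1$, with coordinate $Z$ and with this point at $\infty$. Take a nonzero $\omega\in\omega_{\mathcal G'}\otimes K$, scaled to have nonzero reduction $\bar\omega$ on $C$.

The residue of $\omega$ on $U$ is zero, so $\bar\omega$ has no pole away from $\infty$. The dualizing sheaf of the cubic has degree zero, and $\omega$ has only two zeros on $X$. So the pole at $\infty$ has order at most two, and $\bar\omega$ is a multiple of $dZ$. Write
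$$\omega=\sum_{i\ge1}(a_iu^i+b_iu'^i)\,\frac{du}u,\qquad a_i,b_i\in W.$$
Then $a_1$ is a unit. Since $\bar\omega$ is exact on both branches, $p$ divides $a_i$ and $b_i$ whenever $p\mid i$. As $r\ge1/(p-1)$, the primitive $\sum(a_iu^i-b_iu'^i)/i$ has the required dominance property. It is an affine function of $\log\Phi'$, so it is constant on $\Sigma$. This is the desired contradiction.

### 5.3. The case $M'\ne0$

Since $v(\Phi'(x))\ge\min(r,1)$, (F1) gives $r\le1/(p-1)$.

**Step 1: the surjection $\omega_{\mathcal G'}\to\omega_{M'}$ factors through $V_0$.**

Suppose $\omega$ maps to zero in $V_0$. Using $u'du=-u\,du'$, we get $\Phi'^*\omega\in pR\,du+R\,du'$. Let $\varpi$ be a uniformizer of $K(x)$. Then $d(u'(x))$ is a multiple of $(u'(x)/\varpi)\,d\varpi$, and $v(u'(x)/\varpi)\ge1-2r$. By Lemma 2.1,
$$\operatorname{ann}(\Phi'(x)^*\omega)<\frac p{p-1}-(1-2r)\le\frac3{p-1}\le1-\kappa .$$
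Taking conjugates and sums, we get $\operatorname{ann}(y^*\omega)<1-\kappa$ for all $y\in M'$. By (F2), $\omega$ maps to zero in $\omega_{M'}$.

In particular $V_0\neq0$. By (G), we can choose $\omega_1\in\omega_{\mathcal G'}$ whose reduction does not vanish at $z$.

**Step 2: $u(x)$ is a uniformizer of $K(x)$.**

The point $S=p\Phi'-p\Phi'(x)$ lies in $\mathcal G'(R)$ and vanishes on $\Sigma$. For each nonzero coordinate of $S$, the function $\rho\mapsto v_\rho$ is concave and nonnegative on $(0,1)$. Its slope drops by at least $N$ at $r$. Hence $v_r(S)\ge Nr(1-r)$.

Divide the identity $S^*\omega_1=p\,\Phi'^*\omega_1$ by $du/u$ and apply $v_r$. This gives
$$Nr(1-r)\le1+r.$$
Since $r\le1/4$, the positive integer $Nr$ equals $1$. In particular $N\ge p-1$.

If $N=p-1$, then $L=K(\zeta_p)$. By (F1), $M_p$ injects into $\operatorname{Lie}\mathcal G\otimes\mathfrak m_L/\mathfrak m_L^2$, so $G$ acts on $M_p$ by the cyclotomic character. The $p$-part of the cocycle $\sigma x-x$ is a coboundary, and its values generate $M_p$. Thus
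$$N=p-1\ \Longrightarrow\ M_p\cong\mu_p.\tag{5.2}$$
So we are done if $(p,N)=(5,4)$. Assume otherwise, so that $\nu:=\min(p,N-2)\ge3$. We derive a contradiction.

**Step 3: expansions of the differentials in $V$.**

If $\gamma\ne0$, Corollary 3.3 shows that $p\nmid N$. In that case multiply $u$ by a unit of $R$, and $u'$ by its inverse, to arrange $u(x)^N=p$. In all cases $Q=\Phi(x)$ now satisfies $(\sigma-1)Q\in M_p$, so $pQ\in\mathcal G(W)$.

Let $E(t)=t^N-p\epsilon(t)$ be the minimal polynomial of $u(x)$. Lift $Q$ to $Q(t)\in\mathcal G(W[[t]])$. Since $v(u'(x))\ge1-1/N$,
$$Q(t)\equiv\Phi|_{u=t,\,u'=0}\pmod{(p,t^{N-1})}.\tag{5.3}$$

The coordinates of $S(t)=pQ(t)-pQ$ are divisible by $E$. Modulo $p$ they lie in $k[[t^p]]$, because multiplication by $p$ factors through Frobenius.

For $\omega\in\omega_{\mathcal G}$, let $\lambda_\omega$ be the part of degree at most two of the corresponding logarithm. Write $\lambda_\omega(S)=Eh_\omega$ with $h_\omega\in W[[t]]$. Then $t^N\bar h_\omega\in k[[t^p]]$, and
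$$p\,Q(t)^*\omega=S^*\omega\equiv d(Eh_\omega)\pmod{E^2}.$$
Reduce modulo $(p^2,t^{N-1})$ and divide by $p$:
$$Q(t)^*\omega\equiv-d(\epsilon h_\omega)\pmod{(p,t^{N-1})}.$$

Let $0\le j<p$ satisfy $j\equiv-N\pmod p$. Then $\bar h_\omega=-c_\omega t^j+O(t^{j+p})$ for some $c_\omega\in k$. Together with (5.3), this shows that every $\bar\omega\in V$ has an expansion
$$\bar\omega=\operatorname{res}_z(\bar\omega)\,\frac{du}u+c_\omega\,d\bigl(\bar\epsilon(u)u^j\bigr)+O(u^\nu)\,du.\tag{5.4}$$

Taking $\omega=\omega_1$ shows that $d(\bar\epsilon u^j)$ does not vanish at $z$. So an element of $V_0$ that vanishes at $z$ does so to order at least $\nu\geq3$. By (G), $\dim V_0=1$. Step 1 then gives $V_0\cong\omega_{M'}$.

**Step 4: a contradiction when $\gamma=0$.**

Here $M=M'$ and $\omega_M\cong k$. So the closure of $M$ is $\operatorname{Spec}W[Z]/(ZF(Z))$, where $F$ is an Eisenstein polynomial of degree $|M|-1$. This degree is prime to $p$, so the splitting field of $F$ is cyclic of degree $|M|-1$. By Lemma 2.1 that field is $L$. Therefore $N=|M|-1$, and (2.1) gives $N\le3$. This contradicts $N\ge p-1$.

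**Step 5: a contradiction when $\gamma\ne0$.**

Here $\epsilon=1$, so $j=1$ and $N\equiv-1\pmod p$. Hence $\nu\ge5$, except that $\nu=4$ when $(p,N)=(7,6)$. By (5.4), $V$ has a basis
$$\alpha_0=\bigl(u^{-1}+O(u^\nu)\bigr)du,\qquad\alpha_1=\bigl(1+O(u^\nu)\bigr)du.$$
Put $y=\alpha_0/\alpha_1$ and $w=dy/\alpha_1$. Then
$$w^2-y^4=O(u^{\nu-4}).\tag{5.5}$$

We claim that $w^2$ is a polynomial in $y$. The curve $C_0$ is a smooth or nodal cubic with invariant differential $\alpha_1$. So on $C$ the function $w$ has poles only where $y$ does. There are two possibilities.

- The class of $z$ is $\{z,z'\}$. Then $y$ is a function of degree two on $C_0$ with poles $z$ and $z'$. Its covering involution negates $\alpha_1$, so it fixes $w^2$.
- The class of $z$ consists of $z$ and the two points over the node of $C_0$. Then $C=\mathbb P^1$ and $y$ has degree one.

The claim holds in both cases. So (5.5) gives $w^2=y^4+c_0$ with $c_0\in k$.

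If $c_0=0$, then $\alpha_1=\pm d(1/y)$ has a multiple pole, which is impossible. Hence $c_0\neq0$, and (5.5) forces $(p,N)=(7,6)$. In characteristic 7 the form
$$\alpha_1=w^{-7}(y^4+c_0)^3\,dy$$
is exact, so the Cartier operator kills $V_0$.

On invariant differentials the Cartier operator is pullback by Verschiebung. It is therefore compatible with $V_0\cong\omega_{M'}$. But the closure of $M'$ is $\mu_7$, by (5.2) and (F4), and the Verschiebung of $\mu_7$ is an isomorphism. This contradiction proves Theorem B(1) and (2). ∎

If $J$ has good reduction, then $M=M_p$, so exceptional points are also unramified for odd $p$. This recovers the theorem of [Mi].

## 6. Examples

Exceptional points must be excluded, as the semistable curves $y^2=(z^2-p)f(z)$ show for odd $p$ and general $f\in W[z]$. The first two examples below complete the proof of Theorem B.

### 6.1. Genus three at $p=5$

Let $i\in W$ satisfy $i^2=-1$ and $i\equiv2\pmod5$. Let $\varpi^4=\pi=-5$. For $\delta\in W^\times$ put
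$$c=\pi^2\delta,\qquad b=-\frac{1+i}4-ic,\qquad a=\frac{6c-6b-i}{2i}.$$
Then $a\in5W$, while $b$ and $1+b$ are units. Consider the plane quartic
$$(YZ-1)+a(YZ-1)^2+b(Y^4-1)+c(Z^4-1)=0 .$$
It is invariant under $(Y,Z)\mapsto(iY,-iZ)$ and contains the four points $x_l=(i^l,i^{-l})$.

In the coordinates $u=\varpi Y$ and $u'=\varpi^3Z$, the equation becomes
$$(uu'-\pi)+\frac a\pi(uu'-\pi)^2+b(u^4-\pi)+\delta(u'^4-\pi^3)=0.$$
This defines a projective curve over $W$. Its reduction is $uu'+q(u,u')=0$, where $q$ is a binary quartic form. For general $\bar\delta$ the form $uu'q$ is squarefree, so the only singularity of the reduction is a node at the origin. The constant term has valuation one, so the total space is regular there. Hence the generic fibre $X$ is a smooth quartic with stable reduction. On $X$ the points $x_l$ form one Galois orbit.

By the choice of $a$ and $b$, the first equation vanishes to order three at $s=0$ along the line $(Y,Z)=(1+s,1+is)$. This line also contains $x_1$. By symmetry, each divisor $3x_l+x_{l+1}$ is a line section. The classes $y_l=x_l-x_{l+1}$ therefore satisfy $y_{l+1}=-3y_l$, so $80y_l=0$. Thus $x_0$ is a non-exceptional ramified division point.

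### 6.2. Gonality six at $p=3$

The function $s(u)=(u^3-9u)/(u^2-1)$ is the quotient map of $\mathbb P^1_W$ by the order-three automorphism $u\mapsto(u-3)/(u+1)$. It is étale at all closed points except $u=0$. Its branch points on the generic fibre are $s=\pm3\sqrt{-3}$.

We have $s(-3/u)=-27/s(u)$. So $s$ induces a cyclic triple cover
$$\{uu'=-3\}\longrightarrow\mathcal P=\{ss'=-27\}$$
of semistable curves in $\mathbb P^1_W\times\mathbb P^1_W$. It is étale at all closed points except the node.

Let $\mathcal Y\to\mathcal P$ be the double cover $w^2=(1-s^2)(1-s'^2)$. It is semistable of genus one, and it is étale over the node. The points $y_\pm=(s,w)=(\pm3\sqrt{-3},28)$ of its generic fibre $Y$ are Galois conjugate. They are exchanged by the fixed-point-free involution $(s,w)\mapsto(-s,w)$, so $2y_+\sim2y_-$.

Let $\mathcal X_1\to\mathcal Y$ be the pullback of the triple cover of $\mathcal P$. Choose a finite map $h:\mathcal Y\to\mathbb P^1_W$ of degree at least four that is étale over $0\in\mathbb P^1_k$. Let $\mathcal X_2\to\mathcal Y$ be the pullback of $s:\mathbb P^1_W\to\mathbb P^1_W$ along $h$.

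Both $\mathcal X_1$ and $\mathcal X_2$ are semistable, and over each closed point of $\mathcal Y$ one of them is étale. Hence $\mathcal X_1\times_{\mathcal Y}\mathcal X_2$ is semistable, and the diagonal $\mathbb Z/3$ acts freely on it. Let $X$ be the generic fibre of the quotient, so $X$ has semistable reduction.

The triple cover $X\to Y$ is totally ramified over $4+2\deg h$ points, including $y_\pm$. So $g=5+2\deg h\ge13$, and the conjugate points $x_\pm$ over $y_\pm$ satisfy $6x_+\sim6x_-$. A nonconstant function of degree at most five cannot come from $Y$. If one existed, Castelnuovo's inequality would give $g\le11$. Thus $\operatorname{gon}X=6$.

### 6.3. Dependence on $e$

Let $p$ be odd, $\mathcal O_K=W[\zeta_p]$ and $\lambda=\zeta_p-1$. Take $b$ large and prime to $p$. The curve $y^p=1+\lambda^pz^b$ has gonality $p$, by Castelnuovo's inequality. It has good reduction $y_1^p-y_1=z^b$, where $y=1+\lambda y_1$. Its points with $y=0$ are ramified, and their differences are killed by $p$. Hence $C(p-1)\ge p$, so both bounds in Theorem C must depend on $e$.
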